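\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bL}{\mathbf L}
\newcommand{\ax}{\langle x\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Operator Positivstellens\"atze for arbitrary linear pencils}
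\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear operator inequality, non-monic pencil, Positivstellensatz, quadratic module, degree bound, boundary representation, free real algebraic geometry}
\subjclass[2020]{14P10, 46L07, 47A63 (Primary); 13J30, 90C22 (Secondary)}

\begin{document}

\begin{abstract}
The convex Positivstellensatz writes a noncommutative polynomial $F$ that is positive semidefinite on the solution set $D_L$ of a monic linear operator inequality $L(X)\succeq0$ as $R^*R+Q^*\pi(L)Q$, where $\pi$ is a $*$-representation. This article determines what holds without monicity and without $\pi$. For every linear pencil $L$ and every operator-valued $F$, positivity on $D_L$ is equivalent to the existence of half-degree certificates, free of $\pi$, for arbitrarily small perturbations of $F$. The main result characterizes the pencils for which no perturbation is needed. For monic pencils the criterion concerns boundary representations, and for matrix pencils it concerns an explicit space of affine forms. The proof rests on a degree reduction valid for all pencils: if the quadratic module of $L$ is proper, then each matrix polynomial of degree $\delta\ge1$ in it has a certificate with multipliers of degree at most $\delta-1$, and this bound is optimal. We also decide when the module is proper. In contrast with the case of commuting variables, an infeasible linear matrix inequality may have no sum of squares certificate of infeasibility.
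\end{abstract}

\maketitle

\section{Introduction}

The results of the article are collected in this section. Earlier work is reviewed in Subsection \ref{ss:context}. Subsections \ref{ss:defs}--\ref{ss:saturated} give the theorems together with the notions they require, and Subsection \ref{ss:guide} says where the proofs are.

All Hilbert spaces are complex and, except in Remark \ref{rem:pi}, separable.

\subsection{Context}\label{ss:context}

A noncommutative (nc) polynomial that is positive semidefinite on all tuples of hermitian matrices is a sum of hermitian squares \cite{Hel,McC}. Helton, Klep and McCullough \cite{HKM12,HKM13} proved the corresponding statement for matrix polynomials on the solution set of a monic linear matrix inequality. Zalar \cite{Zal} allowed the monic pencil $L$ to have operator coefficients. His certificates have the form
\begin{equation}\label{eq:pi}
F=R^*R+Q^*\pi(L)Q,\qquad \pi\text{ a $*$-representation},
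\end{equation}
and cover matrix-valued $F$, monic linear $F$ and univariate $F$. The case of a general operator-valued $F$, left open there, was settled by Jindal, Klep and McCullough \cite{JKM}, with $R$ and $Q$ of degree at most $\frac12\deg F$. Jindal, Klep and Vol\v ci\v c \cite{JKV} have since obtained a version for rational functions, again with a completely positive map applied to $L$.

The theorems of \cite{Zal,JKM} have two limitations. The first is monicity. By the separation theorem of \cite{EW}, every closed matrix convex set is the solution set of some pencil, but a monic pencil forces $0$ to be an interior point. Some non-monic pencils can be reduced to monic ones (see \cite[\S5.2]{Zal} and \cite{JKM}), while for others \eqref{eq:pi} fails \cite[Examples 2.12 and 5.1]{Zal}. For non-monic \emph{matrix} pencils and matrix-valued $F$, Helton, Klep and Nelson \cite{HKN} restore a certificate by adding terms from a real radical, building on the commutative theory of Klep and Schweighofer \cite{KS}. The second limitation is the representation $\pi$: because of it, \eqref{eq:pi} is not an identity in $L$ itself.

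We drop both monicity and $\pi$, and find exactly the pencils for which the Positivstellensatz survives.

\subsection{Linear pencils and certificates}\label{ss:defs}

\subsubsection{Polynomials and pencils}
Let $x=(x_1,\dots,x_g)$ be noncommuting self-adjoint variables. An \textbf{operator polynomial} is a finite sum $F=\sum_wF_ww$ over words $w$, with bounded operators $F_w$ between two Hilbert spaces. It is a \textbf{matrix polynomial} if both spaces are finite-dimensional. We put $F^*=\sum F_w^*w^*$, where $w^*$ is the reversed word, $\|F\|=\max\|F_w\|$ and $F(X)=\sum F_w\otimes w(X)$. We call $F$ \textbf{symmetric} if $F=F^*$. A \textbf{pencil} is a symmetric polynomial
$$L=A_0+A_1x_1+\dots+A_gx_g,\qquad A_j\in B(\cH),$$
and it is \textbf{monic} if $A_0=I$. A \textbf{subpencil} of $L$ is a pencil unitarily equivalent to the restriction of $L$ to a reducing subspace.

Let $D_L(n)$ be the set of tuples $X$ of hermitian $n\times n$ matrices with $L(X)\succeq0$, and let $D_L=\bigcup_nD_L(n)$. A symmetric $F$ is \textbf{positive on} $D_L$ if $F(X)\succeq0$ for all $X\in D_L$. Since $D_L$ is closed under compressions, it is empty if and only if $D_L(1)$ is.

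\subsubsection{Certificates}
As in \cite{Zal}, it is convenient to adjoin the scalar pencil $1$. Put $\bL=I_{\ell^2}\otimes(L\oplus1)$, so that $Q^*\bL Q$ is a general expression $R^*R+\tilde Q^*(I_{\ell^2}\otimes L)\tilde Q$. A \textbf{certificate of degree at most $k$} for $F$ is an identity
\begin{equation}\label{eq:cert}
F=\sum_{i=1}^\infty Q_i^*\bL Q_i,\qquad\deg Q_i\le k,
\end{equation}
in which the series converges coefficientwise in the weak operator topology. We then write $F\in M_k(L)$. The \textbf{quadratic module} of $L$ is $M(L)=\bigcup_kM_k(L)$, and its elements are positive on $D_L$.

If $F$ is a matrix polynomial, then \eqref{eq:cert} can be replaced by a finite sum $\sum R_i^*R_i+\sum Q_i^*LQ_i$. If $L$ is monic, one term of \eqref{eq:cert} suffices (Lemma \ref{lem:oneterm}).

The setting of \cite{Zal} is real. For real $L$ and $F$, positivity on real symmetric tuples is equivalent to positivity on hermitian ones. Splitting the $Q_i$ into real and imaginary parts turns a certificate into a real one, so our results apply there as well.

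\subsection{A Positivstellensatz for every pencil}\label{ss:every}

The first result makes no assumption on $L$.

\begin{theorem}\label{thm:every}
Let $L$ be a pencil and $F$ a symmetric operator polynomial of degree at most $\delta$, where $\delta\geq1$. Put $d=\lfloor\delta/2\rfloor$ and $\Omega=\sum_{|w|\le d+1}w^*w$. The following are equivalent:
\begin{enumerate}
\item $F$ is positive on $D_L$.
\item $F+\epsilon\Omega I\in M_{d+1}(L)$ for every $\epsilon>0$.
\item $F=Q^*GQ$ for an operator polynomial $Q$ and a pencil $G$ that is a norm limit of pencils in $M_0(L)$.
\end{enumerate}
If $D_L(1)$ is nonempty and bounded, they are also equivalent to $F+\epsilon I\in M_d(L)$ for every $\epsilon>0$. In (3) one can take $\deg Q\le\delta-1$ if $D_L\neq\emptyset$, and $\deg Q\le d$ if $D_L(1)$ has an interior point.
\end{theorem}

For monic $L$, statement (3) gives back \eqref{eq:pi} with the degree bound of \cite[Theorem A]{JKM}; see Remark \ref{rem:JKM}.

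\subsection{Degrees of certificates}\label{ss:degrees}

To decide when $\epsilon=0$ is possible, we must control certificates of arbitrarily high degree, for cones that need not be closed. We attach to $L$ the sets
\begin{align*}
\cC(L)&=\Big\{c+\sum_{i=1}^m v_i^*Lv_i\colon c\ge0,\ m\in\NN,\ v_i\in\cH\Big\},\\
\cZ(L)&=\cC(L)\cap-\cC(L),\qquad \cN(L)=\{v\in\cH\colon v^*Lv\in\cZ(L)\},\\
\cI(L)&=\Span_\CC\big(\cZ(L)\cup\{v^*Lu\colon v\in\cN(L),\ u\in\cH\}\big).
\end{align*}
Thus $\cZ(L)$ is a real and $\cI(L)$ a complex vector space of affine forms. All these forms vanish on $D_L(1)$. They are the equations found in a single step of facial reduction, in the language of semidefinite programming.

\begin{theorem}[Degree reduction]\label{thm:degree}
Let $L$ be a pencil and $\delta\ge1$.
\begin{enumerate}
\item $-1\in M(L)$ if and only if $1\in\cI(L)$. In this case every symmetric operator polynomial of degree at most $\delta$ lies in $M_\delta(L)$.
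\item If $1\notin\cI(L)$, then every matrix polynomial in $M(L)$ of degree at most $\delta$ lies in $M_{\delta-1}(L)$.
\item If $L$ is monic, then every operator polynomial in $M(L)$ of degree at most $\delta$ lies in $M_{\lfloor\delta/2\rfloor}(L)$.
\end{enumerate}
\end{theorem}

In particular, for any matrix pencil, membership of a matrix polynomial in $M(L)$ is a single semidefinite feasibility problem. The bound in (2) is optimal (Example \ref{ex:sharp}), and (2) does not extend to operator polynomials (Example \ref{ex:operator}). In commuting variables, $-1$ lies in the quadratic module of every infeasible matrix pencil \cite{KS}. By (1), this is false in the free algebra (Example \ref{ex:farkas}).

\subsection{Saturated pencils}\label{ss:saturated}

We call $L$ \textbf{saturated} if every operator polynomial positive on $D_L$ lies in $M(L)$.

\subsubsection{The monic reduction}\label{sss:flat}
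Let $G=G_0+\sum G_jx_j$ be a pencil with $0$ in the interior of $D_G(1)$. Then $\pm G_j\preceq cG_0$ for some $c$. Hence $G=G_0^{1/2}G^\flat G_0^{1/2}$ for a unique monic pencil $G^\flat$ on $\overline{\Ran G_0}$, and $D_{G^\flat}=D_G$.

Now let $L$ be any pencil with $D_L\ne\emptyset$. After a real affine change of variables, $x=(x',y)$, the affine hull of $D_L(1)$ is $\{y=0\}$, and $0$ is a relative interior point of $D_L(1)$. Either group of variables may be empty. Fix any such coordinates and put
$$L'=L(x',0),\qquad L^\flat=(L')^\flat .$$
Compressing to unit vectors shows that $D_L=\{(X',0)\colon X'\in D_{L^\flat}\}$.

\subsubsection{Extreme pencils}
Consider all monic pencils in $x'$ that are positive on $D_{L^\flat}$. Such a pencil $E$ is \textbf{maximal} if, whenever it is the compression of another such pencil to a subspace, that subspace is reducing. It is \textbf{extreme} if it is maximal and irreducible. The extreme pencils correspond to Arveson's boundary representations for the operator system spanned by the coefficients of $L^\flat\oplus1$.

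\subsubsection{The characterization}
The following is our main result.

\begin{theorem}[Convex Positivstellensatz, exact range]\label{thm:main}
A pencil $L$ is saturated if and only if either $1\in\cI(L)$, or $D_L\neq\emptyset$ and
\begin{enumerate}
\item[(a)] every variable $y_j$ lies in $\cZ(L)$,
\item[(b)] $L^\flat\in M(L)$, and
\item[(c)] every extreme pencil other than $1$ is a subpencil of $L^\flat$.
\end{enumerate}
In the second case, if $L^\flat\in M_k(L)$ and $\delta\ge1$, then every polynomial of degree at most $\delta$ that is positive on $D_L$ has a certificate of degree at most $\max\{\delta-1,\,k+\lfloor\delta/2\rfloor\}$.
\end{theorem}

None of the three conditions follows from the other two (Example \ref{ex:independent}). Condition (b) is a membership test for one pencil, and it follows from (a) when $L(0)$ has closed range. It disappears from the criterion for the linear Positivstellensatz, in which the multipliers are constant.

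\begin{theorem}[Linear Positivstellensatz, exact range]\label{thm:linear}
Let $D_L\ne\emptyset$. Every pencil positive on $D_L$ lies in $M_0(L)$ if and only if (a) holds and every extreme pencil other than $1$ equals $V^*L'V$ for some bounded operator $V$. In this case $L$ is saturated.
\end{theorem}

In the three settings considered in earlier work, the answer reads as follows.

\begin{corollary}\label{cor:cases}
Let $L$ be a pencil, and let $F$ range over polynomials positive on $D_L$. Put $\delta=\max\{\deg F,1\}$.
\begin{enumerate}
\item A monic $L$ is saturated if and only if every extreme pencil other than $1$ is a subpencil of $L$. Then $F=R^*R+Q^*(I_{\ell^2}\otimes L)Q$ with $R,Q$ of degree at most $\lfloor\delta/2\rfloor$.
\item A matrix pencil $L$ is saturated if and only if $1\in\cI(L)$ or $\cI(L)=\Span_\CC\cZ(L)$. Then $F=R^*R+Q^*(I_{\ell^2}\otimes L)Q$ with $R,Q$ of degree at most $\delta$, and at most $\delta-1$ if $1\notin\cI(L)$. Otherwise some scalar $F$ of degree at most one is not in $M(L)$.
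\item For arbitrary $L$, all matrix-valued $F$ lie in $M(L)$ if and only if either $1\in\cI(L)$ or, for each $n$, the cone of $n\times n$ pencils in $M_0(L)$ is closed.
\end{enumerate}
\end{corollary}

\subsection{Reader's guide}\label{ss:guide}

Section \ref{sec:degree} contains the two degree reductions and the proof of Theorem \ref{thm:degree}. Theorem \ref{thm:every} is proved in Section \ref{sec:every}, without using an earlier Positivstellensatz. Section \ref{sec:saturated} combines these theorems with noncommutative Choquet theory to obtain the results of Subsection \ref{ss:saturated}. The examples are in Section \ref{sec:examples}.

\section{Degree reduction}\label{sec:degree}

The goal of this section is Theorem \ref{thm:degree}. If $Q^*\ell Q$ has small degree, its top terms cancel, and we use this cancellation to replace the top part of $Q$ by terms of lower degree. The idea goes back to the descent in the theorems of Cassels \cite{Cas} and Amer--Brumer \cite{Bru} on quadratic forms in one commuting variable. The main difficulty here comes from the isotropic vectors of a non-monic pencil.

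\subsection{Preliminaries}

The set $M_k(L)$ is closed under sums and under $F\mapsto I_{\ell^2}\otimes F$; for the latter, note that weakly convergent sequences are bounded. Also, $F\in M_k(L)$ implies $P^*FP\in M_{k+\deg P}(L)$. Hence, for a pencil $G$,
\begin{equation}\label{eq:trans}
G\in M_k(L)\quad\Longrightarrow\quad Q^*\big(I_{\ell^2}\otimes(G\oplus1)\big)Q\in M_{k+\deg Q}(L).
\end{equation}
The first lemma is the coefficient extraction used in \cite{JKM}.

\begin{lemma}\label{lem:extract}
Given $r>0$ and $k$, there are $c>0$ and a tuple $\Xi$ of hermitian matrices of norm at most $r$ such that $\|Q\|\le c\|Q(\Xi)\|$ for all operator polynomials $Q$ of degree at most $k$.
\end{lemma}

\begin{proof}
No nonzero polynomial vanishes on all hermitian tuples. Taking direct sums and scaling, we find $\Xi$ for which the matrices $w(\Xi)$, $|w|\le k$, are linearly independent. Apply the dual functionals to the second tensor factor of $Q(\Xi)$.
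\end{proof}

\begin{lemma}\label{lem:oneterm}
Let $F\in M_k(L)$.
\begin{enumerate}
\item If $F$ is a matrix polynomial, then $F=Q^*(I_m\otimes(L\oplus1))Q$ with $m\in\NN$ and $\deg Q\le k$. In particular, the scalar elements of $M_0(L)$ form $\cC(L)$.
\item If $L$ is monic, then $F=Q^*\bL Q$ with $\deg Q\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A convex cone in a finite-dimensional space contains the sum $s$ of each convergent series $\sum c_i$ of its elements. Otherwise some nonzero functional on $\Span\{c_i\}$ would be nonnegative at every $c_i$ and nonpositive at $s$, and hence zero at every $c_i$. Apply this to the cone of the polynomials described in (1), first for each term of \eqref{eq:cert} and then for the whole series.

(2) Choose $\Xi$ as in Lemma \ref{lem:extract} with $L(\Xi)\succeq\frac12I$. Then $\sum_{i\le n}Q_i(\Xi)^*Q_i(\Xi)\preceq2F(\Xi)$, so the columns with entries $Q_1,\dots,Q_n$ are bounded uniformly in $n$. Take for $Q$ the infinite column.
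\end{proof}

\begin{lemma}\label{lem:ideal}
Let $L$ be a pencil.
\begin{enumerate}
\item If $z\in\Span_\CC\cZ(L)$ and $P,Q$ have degree at most $k$, then $P^*zQ+Q^*z^*P$ has a one-term certificate of degree at most $k$.
\item Let $x=(x',y)$ with all $y_j\in\cZ(L)$, and put $L'=L(x',0)$. Then $M_k(L')\subseteq M_k(L)$, and one-term certificates correspond to one-term certificates. If $F$ is symmetric of degree at most $\delta$, where $\delta\ge1$, then $F-F(x',0)$ has a one-term certificate of degree at most $\delta-1$.
\item If moreover $\cZ(L)=\Span_\RR\{y_j\}$, then $\cZ(L')=0$ and $\cI(L')\subseteq\cI(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Scalars can be absorbed in $Q$, so we may assume $z\in\cZ(L)$. Then $\pm zI$ have one-term certificates of degree $0$, and
$$2(P^*zQ+Q^*zP)=(P+Q)^*z(P+Q)+(P-Q)^*(-z)(P-Q).$$

(2) If $\deg Q\le k$, then $Q^*(\bL'-\bL)Q$ is a finite sum of expressions as in (1). So is $F-F(x',0)$, with $k=\delta-1$, since each of its words has the form $uy_jv$.

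(3) By (2), $\cZ(L')\subseteq\cZ(L)$, and the elements of $\cZ(L')$ do not involve $y$. So $\cZ(L')=0$. The inclusion holds because $v^*Lu-v^*L'u\in\Span_\CC\cZ(L)$ for all $u,v$.
\end{proof}

\subsection{Monic pencils}

Here the descent is a lurking isometry argument.

\begin{proposition}\label{prop:monic}
Let $\ell=I+\Lambda$ be a monic pencil and $Q$ an operator polynomial of degree at most $k$, where $k\ge1$. If $F=Q^*\ell Q$ has degree less than $2k$, then $F=\tilde Q^*\ell\tilde Q+R^*R$ with $\tilde Q,R$ of degree at most $k-1$.
\end{proposition}

\begin{proof}
Write $Q=Tt+Q_-$, where $t$ is the column with entries $wI$, $|w|=k$, the operator $T$ is constant, and $\deg Q_-<k$. Let $P$ be the projection onto $\overline{\Ran T}$. The terms of degree $2k+1$ in $F$ give $T^*\Lambda T=0$, so $P\ell P=P$. Write $P\ell Q_-=St+C$ with $S$ constant and $\deg C<k$. Then
$$F=t^*(T^*T+T^*S+S^*T)t+t^*T^*C+C^*Tt+Q_-^*\ell Q_- .$$
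Only the first summand has degree $2k$, so it vanishes. This says that $(T+S)^*(T+S)=S^*S$. Hence $T+S=\Theta S$ for a contraction $\Theta$ on $\Ran P$.

Put $U=(\Theta^*-I)C$ and $\tilde Q=U+Q_-$. We have $PU=U$, $S^*U=T^*C$ and $U+C=\Theta^*C$. Therefore
\begin{align*}
\tilde Q^*\ell\tilde Q&=U^*U+U^*(St+C)+(St+C)^*U+Q_-^*\ell Q_-\\
&=F+(U+C)^*(U+C)-C^*C=F-C^*(I-\Theta\Theta^*)C .
\end{align*}
Take $R=(I-\Theta\Theta^*)^{1/2}C$.
\end{proof}

\subsection{Pencils with isotropic vectors}

\begin{proposition}\label{prop:descent}
Let $\ell$ be an $s\times s$ matrix pencil with the following properties.
\begin{enumerate}
\item[(P1)] If $n\in\CC^s$ and $n^*\ell n$ is constant, then this constant is nonnegative.
\item[(P2)] The set $N=\{n\in\CC^s\colon n^*\ell n=0\}$ is a subspace, and there is $\zeta\in\CC^g$ with $n^*\ell(\zeta)=0$ for all $n\in N$.
\end{enumerate}
Let $k\ge\delta\ge1$ and let $Q$ be an $s\times\nu$ matrix polynomial of degree at most $k$. If $F=Q^*\ell Q$ has degree at most $\delta$, then $F=\tilde Q^*\ell\tilde Q$ with $\deg\tilde Q\le k-1$.
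\end{proposition}

\begin{proof}
By polarization, $n^*\ell n'=0$ for $n,n'\in N$. Let $J$ be the left $\CC\ax$-submodule of $\CC\ax^{1\times\nu}$ generated by the rows $n^*\ell Q$, $n\in N$. We begin by recalling the Schreier basis of $J$ \cite{Lew}; similar bases are used in \cite{HKN}.

Order the row monomials $we_i$ by degree, then lexicographically in $w$, then by $i$. This is a well-order compatible with left multiplication. A monomial is \emph{normal} if it is not the leading monomial of a nonzero element of $J$. If $\cR$ is the span of the normal monomials, then
$$\CC\ax^{1\times\nu}=\cR\oplus J,$$
and the projection onto $\cR$ does not raise degrees. Monomials of degree $0$ are normal, because $J$ vanishes at $\zeta$. Left multiples of non-normal monomials are not normal.

A \emph{border} monomial is a non-normal monomial $x_ju$ with $u$ normal. Each non-normal monomial is uniquely of the form $wb$, with $w$ a word and $b$ a border monomial. Let $f_b$ be the component of $b$ in $J$. The leading monomial of $wf_b$ is $wb$, so the $f_b$ form a basis of $J$ as a free left module. Since $\cR\cap J=0$, an element of $J$ that involves only normal and border monomials lies in $\Span_\CC\{f_b\}$.

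The \emph{right segments} of a $\nu\times\nu$ monomial $e_i^*we_j$ are the monomials $w'e_j$ with $w=w''w'$. We write $|u|$ for the degree of a monomial $u$ and note the following fact.
\begin{equation}\label{eq:segment}
\parbox{0.8\textwidth}{If a right segment is a border monomial, then the shorter ones are normal, and the longer ones are neither normal nor border.}
\end{equation}

Write $Q=Q_0+\sum_bC_bf_b$, where the rows of $Q_0$ lie in $\cR$ and the $C_b$ are polynomial columns. Then $\deg Q_0\le k$.

\medskip
\noindent\textbf{Claim 1.} $\{n^*\ell Q_0\colon n\in N\}=\Span_\CC\{f_b\}$.

\medskip
The row $n^*\ell Q_0=n^*\ell Q-\sum_b(n^*\ell C_b)f_b$ lies in $J$ and involves only normal and border monomials. This gives the inclusion $\subseteq$. Define a linear map $\theta$ on $J$ by $\theta(\sum p_bf_b)=\sum p_b(\zeta)f_b$. Then $\theta(pj)=p(\zeta)\theta(j)$ for $j\in J$. So $\theta$ maps the generating subspace $\{n^*\ell Q\colon n\in N\}$ onto $\theta(J)=\Span_\CC\{f_b\}$. By (P2), $\theta(n^*\ell Q)=\theta(n^*\ell Q_0)=n^*\ell Q_0$, and the claim follows.

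\medskip
In particular there are only finitely many border monomials. Let $f$ be the matrix with rows $f_b$; it is empty if $J=0$. Claim 1 provides a constant matrix $Y$ with columns $n_b\in N$ such that
$$Y^*\ell Q_0=f,\qquad Y^*\ell Y=0 .$$
Expanding $Q^*\ell Q$ gives $F=Q_0^*\ell Q_0+P^*f+f^*P$ for a matrix polynomial $P$. Write $P=P_0+\Gamma_0f$, with the rows of $P_0$ in $\cR$, and put $\Gamma=\Gamma_0+\Gamma_0^*$. Then
\begin{equation}\label{eq:split}
F=F_1+f^*\Gamma f,\qquad F_1=(Q_0+YP_0)^*\ell(Q_0+YP_0).
\end{equation}

\noindent\textbf{Claim 2.} If a word $w$ occurs in the entry $\Gamma_{bb'}$, then $|b|+|w|+|b'|\le\delta$.

\medskip
Among all such triples choose one with $|b|+|w|+|b'|$ maximal and, subject to this, with $|b|+|b'|$ minimal. It suffices to show that $\mu=b^*wb'$ occurs in $F$.

The monomials of $F_1$ have the form $p^*zq$, with $p,q$ normal and $z$ a word of length at most $1$. If $\mu$ had this form, then \eqref{eq:segment}, applied to $\mu$ and $\mu^*$, would give $|q|<|b'|$ and $|p|<|b|$. Then $|\mu|<|b|+|b'|$, which is false.

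Suppose that $\mu=p^*w_1q$, where $w_1$ occurs in $\Gamma_{b_1b_1'}$ and $p,q$ occur in $f_{b_1},f_{b_1'}$. By maximality, $|p|=|b_1|$ and $|q|=|b_1'|$. Now $p$ is $b_1$ or is normal, so \eqref{eq:segment} gives $p=b_1=b$ or $|b_1|<|b|$. Likewise $q=b_1'=b'$ or $|b_1'|<|b'|$. By minimality the first alternative holds in both cases, and $w_1=w$. Thus the coefficient of $\mu$ in $F$ is the coefficient of $w$ in $\Gamma_{bb'}$. This proves the claim.

\medskip
Border monomials have positive degree. So Claim 2 shows that $\deg F_1\le\delta$, that $\deg\Gamma f\le\delta-1$, and that the rows and columns of $\Gamma$ with $|b|\ge\delta$ vanish.

Consider the polynomials $Q_1$ with rows in $\cR$ such that $F_1=Q_1^*\ell Q_1$ and all columns of the coefficients of $Q_1-Q_0$ lie in $N$. One exists by \eqref{eq:split}. Choose one of least degree. It satisfies $n^*\ell Q_1=n^*\ell Q_0\in J$ for $n\in N$. Put $\kappa=\max\{k,\deg Q_1\}$ and write
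$$Q_1=Tt+Q_-,\qquad\deg Q_-<\kappa,$$
where $T$ is constant and the rows of $t$ are the normal monomials of degree $\kappa$. Since $F_1$ has no terms of degree $2\kappa+1$, the matrix $G=T^*\ell T$ is constant. By (P1), $G\succeq0$.

\medskip
\noindent\textbf{Claim 3.} The rows of $T^*\ell Q_-$ lie in $\cR$.

\medskip
These rows involve only normal and border monomials. Let $u$ be normal of degree $\kappa$ and let $b$ be a border monomial. Suppose $u^*b=p^*zq$, with $p,q$ normal of degree at most $\kappa$ and $|z|\le1$. Then $|q|<|b|$ by \eqref{eq:segment}, which forces $p=u$ and $zq=b$. Hence the coefficient of $b$ in row $u$ of $T^*\ell Q_1=Gt+T^*\ell Q_-$ equals the coefficient of $u^*b$ in $F_1$. The latter is zero because $|u^*b|>\kappa\ge\delta$. The claim follows.

\medskip
We may therefore write $T^*\ell Q_-=Bt+B_0$, where $B$ is a constant square matrix and $B_0$ has rows in $\cR$ of degree less than $\kappa$. Then
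$$F_1=t^*(G+B+B^*)t+t^*B_0+B_0^*t+Q_-^*\ell Q_- .$$
As $2\kappa>\delta$, we obtain
\begin{equation}\label{eq:top}
G+B+B^*=0,\qquad F_1=t^*B_0+B_0^*t+Q_-^*\ell Q_- .
\end{equation}
If $G\xi=0$, then $T\xi\in N$, so the row $(T\xi)^*\ell Q_1=\xi^*(Bt+B_0)$ lies in $J\cap\cR=0$. Thus
\begin{equation}\label{eq:kernel}
G\xi=0\quad\Longrightarrow\quad\xi^*B_0=0 .
\end{equation}
If $\kappa>k$, the columns of $T$ lie in $N$. Then $G=0$, hence $B_0=0$ and $F_1=Q_-^*\ell Q_-$, contrary to the choice of $Q_1$. So $\kappa=k$.

If $B\xi=0$, then $\xi^*G\xi=0$ by \eqref{eq:top}, so $G\xi=0$. By \eqref{eq:kernel}, the columns of the coefficients of $B_0$ lie in $(\ker B)^\perp=\Ran B^*$. Write $B_0=B^*U$ with $\deg U\le k-1$, and put $Q_2=TU+Q_-$. By \eqref{eq:top},
\begin{align*}
Q_2^*\ell Q_2&=U^*GU+U^*(Bt+B_0)+(Bt+B_0)^*U+Q_-^*\ell Q_-\\
&=U^*(G+B+B^*)U+B_0^*t+t^*B_0+Q_-^*\ell Q_-=F_1 .
\end{align*}

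It remains to restore $f^*\Gamma f$. Let $|b|<\delta$. The row $n_b^*\ell Q_1=f_b$ has no terms of degree $k+1$, so $n_b^*\ell T$ is constant. It vanishes at $\zeta$ and is therefore zero. Hence $n_b^*\ell Q_2=f_b$ for these $b$, and so $\Gamma Y^*\ell Q_2=\Gamma f$. The polynomial $\tilde Q=Q_2+\frac12Y\Gamma f$ has degree at most $k-1$, and $\tilde Q^*\ell\tilde Q=F_1+f^*\Gamma f=F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}}

Statement (3) follows from Lemma \ref{lem:oneterm}(2) and repeated use of Proposition \ref{prop:monic} with $\ell=\bL$.

Next we prove (2). Since $1\notin\cZ(L)$, there are affine coordinates $(x',y)$ with $\cZ(L)=\Span_\RR\{y_j\}$. Setting $y=0$ in a certificate for $F$ gives $F(x',0)\in M(L(x',0))$. By Lemma \ref{lem:ideal}(2),(3), we may therefore assume that $\cZ(L)=0$.

By Lemma \ref{lem:oneterm}(1), $F=Q^*\ell Q$, where $\ell$ is the compression of $I_m\otimes(L\oplus1)$ to a finite-dimensional subspace. We verify the hypotheses of Proposition \ref{prop:descent}. Each $n^*\ell n$ lies in $\cC(L)$ and $-1\notin\cC(L)$, which gives (P1). As $\cZ(L)=0$, a sum of elements of $\cC(L)$ vanishes only if all summands do. So the parallelogram law shows that $N$ is a subspace. For the same reason, each $n\in N$ has components $v_i\oplus0$ with $v_i\in\cN(L)$, so the entries of $n^*\ell$ lie in $\cI(L)$. A space of affine forms not containing $1$ has a common zero $\zeta\in\CC^g$, and (P2) follows. Repeated use of Proposition \ref{prop:descent} lowers the degree of $Q$ to $\delta-1$.

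Finally we prove (1). If $1\notin\cI(L)$ and $-1\in M(L)$, then (2) with $\delta=1$ gives $-1\in\cC(L)$. So $1\in\cZ(L)$, a contradiction. Conversely, let
$$1=z+\sum_{i=1}^mv_i^*Lu_i,\qquad z\in\Span_\CC\cZ(L),\quad v_i\in\cN(L).$$
Put $a=\sum u_i^*Lu_i$ and $z_0=\sum v_i^*Lv_i\in\cZ(L)$. Given a symmetric $F$ of degree at most $\delta$, let $P=\frac12(F-aI)$ and $Q_i=I\otimes u_i+P\otimes v_i$. Then
$$\sum_iQ_i^*(I\otimes L)Q_i=aI+P(1-z)+(1-z^*)P+Pz_0P=F-(Pz+z^*P)+Pz_0P .$$
By Lemma \ref{lem:ideal}(1), $F$ has a one-term certificate of degree at most $\delta$. \qed

\section{Operator Positivstellensatz for an arbitrary pencil}\label{sec:every}

Here we prove Theorem \ref{thm:every}. For matrix polynomials we use the separation and truncated GNS argument of \cite{HKM12}. Because of the perturbation, no cone has to be closed. Operator polynomials are then reduced to matrix polynomials.

\subsection{Reduction to finite dimensions}

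The next lemma is an elementary form of the technique of quasicentral approximate units \cite{Arv77}.

\begin{lemma}\label{lem:pinch}
Let $F$ be a symmetric polynomial with coefficients in $B(\cK)$ and let $m\in\NN$. For $s=1,\dots,m$ there are mutually orthogonal finite rank projections $P_{s,1},P_{s,2},\dots$ with sum $I$ such that
$$\Big\|F-\frac1m\sum_{s=1}^m\sum_iP_{s,i}FP_{s,i}\Big\|\le\frac2m\|F\|.$$
\end{lemma}

\begin{proof}
Choose finite-dimensional subspaces $0=K_0\subseteq K_1\subseteq\cdots$ with dense union and $F_wK_n\subseteq K_{n+1}$ for all $w$. The set of coefficients is closed under adjoints, so each $F_w$ is block tridiagonal with respect to the spaces $K_n\ominus K_{n-1}$. For given $s$, cut this sequence of spaces after each index $n\equiv s\pmod m$, and let the $P_{s,i}$ project onto the resulting groups. Each off-diagonal block is removed for exactly one $s$. The off-diagonal part of $F_w$ has norm at most $2\|F_w\|$, and the estimate follows.
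\end{proof}

\begin{lemma}\label{lem:linear}
If $D_L\ne\emptyset$, every pencil $G$ positive on $D_L$ is a norm limit of pencils in $M_0(L)$. If $D_L=\emptyset$, then $-1$ lies in the closure of $\cC(L)$.
\end{lemma}

\begin{proof}
A real linear functional on $n\times n$ pencils has the form
$$\lambda(G)=\Big\langle\sum_{j=0}^g(G_j\otimes X_j)\gamma,\gamma\Big\rangle,\qquad\gamma=\sum_ie_i\otimes e_i,$$
with hermitian matrices $X_j$. Suppose that $\lambda(V^*(L\oplus1)V)\ge0$ for all $V\colon\CC^n\to\cH\oplus\CC$. Every vector in $(\cH\oplus\CC)\otimes\CC^n$ has the form $(V\otimes I)\gamma$. Hence $X_0\succeq0$ and $\sum_{j=0}^gA_j\otimes X_j\succeq0$. If $D_L=\emptyset$ and $n=1$, this forces $X_0=0$, that is, $\lambda(-1)=0$. The second assertion follows by the bipolar theorem.

Now let $a\in D_L(1)$. Adding $\eta(I,a_1I,\dots,a_gI)$, $\eta>0$, to $(X_0,\dots,X_g)$ preserves both inequalities and makes $X_0$ invertible. Then $(X_0^{-1/2}X_jX_0^{-1/2})_{j\ge1}\in D_L$, so $\sum_{j=0}^gG_j\otimes X_j\succeq0$. Letting $\eta\to0$ gives $\lambda(G)\ge0$. This proves the first assertion for matrix pencils $G$.

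In general, apply Lemma \ref{lem:pinch} to $G$ and approximate each $P_{s,i}GP_{s,i}$ within $\eta$ by a pencil in $M_0(L)$ acting on $\Ran P_{s,i}$. For fixed $s$, the direct sum of these pencils lies in $M_0(L)$ and is within $\eta$ of $\sum_iP_{s,i}GP_{s,i}$. Now average over $s$.
\end{proof}

\subsection{Order units}

We treat the two perturbations together. Let $(\Theta,k)$ be $(\Omega,d+1)$, or $(1,d)$ if $D_L(1)$ is nonempty and bounded. For a fixed coefficient space let
$$\Sigma=\{R^*R+Q^*\bL Q\colon\deg R\le k,\ \deg Q\le d\}\subseteq M_k(L).$$
Denote by $W_n$ the column with entries $wI$, $|w|\le n$.

\begin{lemma}\label{lem:unit}
$\Theta I$ is a norm interior point of $\Sigma$ in the space of symmetric polynomials of degree at most $\max\{2k,2d+1\}$.
\end{lemma}

\begin{proof}
A small symmetric $P$ of degree at most $2d+2$ equals $W_{d+1}^*\Gamma W_{d+1}$ with $\Gamma$ constant, self-adjoint and small. Then $\Omega I+P=W_{d+1}^*(I+\Gamma)W_{d+1}\in\Sigma$.

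In the second case, Lemma \ref{lem:linear} shows that for large $\rho$ the forms $\rho\pm x_j$ are interior points of the closure of the convex cone $\cC(L)$. So they lie in $\cC(L)$. From
$$2\rho(\rho^2-x_j^2)=(\rho+x_j)(\rho-x_j)(\rho+x_j)+(\rho-x_j)(\rho+x_j)(\rho-x_j)$$
and induction on $|w|$, we get $(\rho^{2|w|}-w^*w)I\in\Sigma$ for $|w|\le d$. Thus $cI-W_d^*W_d\in\Sigma$ for some $c>0$. A small symmetric $P$ of degree at most $2d+1$ equals $W_d^*\Gamma W_d$ for a small pencil $\Gamma$. With $\Gamma_j^\pm$ the positive and negative parts of $\Gamma_j$,
$$I+\Gamma=\Big(I+\Gamma_0-\rho\sum_{j=1}^g|\Gamma_j|\Big)+\sum_{j=1}^g\big(\Gamma_j^+(\rho+x_j)+\Gamma_j^-(\rho-x_j)\big).$$
Hence $W_d^*W_d+P\in\Sigma$, and so $cI+P\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:every}}

Each of the other statements clearly implies (1). Assume (1).

\medskip
\noindent\textbf{Claim 1.} If $F$ is a $\nu\times\nu$ matrix polynomial, then $F+\epsilon\Theta I\in\Sigma$.

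\medskip
Otherwise there is a nonzero functional $\lambda$ with $\lambda\ge0$ on $\Sigma$ and $\lambda(F+\epsilon\Theta I)\le0$. By Lemma \ref{lem:unit}, $\lambda(\Theta I)>0$, so $\lambda(F)<0$. Extend $\lambda$ complex linearly. Let $\mathcal X$ be the space of rows in $\CC\ax^{1\times\nu}$ of degree at most $d$, with the inner product $\langle p,q\rangle=\lambda(q^*p)$, modulo null vectors.

The hermitian forms $\lambda(q^*x_jp)$ descend to $\mathcal X$. For $\Theta=\Omega$ this follows from the Cauchy--Schwarz inequality in degree $d+1$, and for $\Theta=1$ from $|\lambda(p^*x_jp)|\le\rho\lambda(p^*p)$. These forms define self-adjoint operators $X_j$ on $\mathcal X$, and $X_j[p]=[x_jp]$ if $\deg p<d$. Every word of length at most $2d+1$ is $u^*zv$ with $|u|,|v|\le d$ and $|z|\le1$. Therefore
$$\lambda(F)=\langle F(X)\gamma,\gamma\rangle,\qquad\gamma=\sum_ie_i^*\otimes[e_i],$$
where $e_1,\dots,e_\nu$ are the standard rows. For $\xi=\sum h_i\otimes[p_i]\in\cH\otimes\mathcal X$ and $Q=\sum h_ip_i$, we have $\langle L(X)\xi,\xi\rangle=\lambda(Q^*LQ)\ge0$. So $X\in D_L$ and $\lambda(F)\ge0$, a contradiction.

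\medskip
\noindent\textbf{Claim 2.} In general, $F+\epsilon\Theta I\in M_k(L)$.

\medskip
Let $F_m$ be the average in Lemma \ref{lem:pinch}. Then
$$F+\epsilon\Theta I=\frac1m\sum_{s=1}^m\sum_iP_{s,i}\Big(F+\frac\epsilon2\Theta I\Big)P_{s,i}+\Big(\frac\epsilon2\Theta I+F-F_m\Big).$$
Each term of the series lies in $\Sigma$ by Claim 1. For large $m$ the last summand does too, by Lemma \ref{lem:unit}. This proves (2) and its variant for bounded $D_L(1)$.

\medskip
\noindent\textbf{Claim 3.} If $0$ is an interior point of $D_L(1)$, then
\begin{equation}\label{eq:gram}
F=Q^*GQ,\qquad\deg Q\le d,\qquad G\text{ a monic pencil positive on }D_L .
\end{equation}

For some $r>0$, the set $D_L=D_{L^\flat}$ contains all tuples of matrices of norm at most $2r$. Take $\Xi$ from Lemma \ref{lem:extract} for $r$ and degree $d+1$, and put $W=W_{d+1}$. A pencil $G$ positive on $D_L$ satisfies $\pm2rG_j\preceq G_0$ and
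$$G(\Xi)=\tfrac12\big(G_0\otimes I+G(2\Xi)\big)\succeq\tfrac12G_0\otimes I.$$
Applying Lemma \ref{lem:extract} to $G_0^{1/2}W$ gives $\|G\|\le c\|(W^*GW)(\Xi)\|$, with $c$ independent of $G$.

For $\epsilon\le1$, the $n$th partial sum of the certificate in (2) has the form $W^*G^{n,\epsilon}W$, with $G^{n,\epsilon}$ a pencil positive on $D_L$. Its value at $\Xi$ lies between $0$ and $(F+\Omega I)(\Xi)$. So the $G^{n,\epsilon}$ are uniformly bounded. Taking weak cluster points, first as $n\to\infty$ and then as $\epsilon\to0$, we obtain $F=W^*GW$ with $G$ positive on $D_L$. Now apply Proposition \ref{prop:monic} to $F=(G_0^{1/2}W)^*G^\flat(G_0^{1/2}W)$. This gives \eqref{eq:gram} with the pencil $G^\flat\oplus I$.

\medskip
It remains to deduce (3). If $D_L\ne\emptyset$, use the coordinates of \S\ref{sss:flat} and apply Claim 3 to $F(x',0)$ and $L'$. Apply Lemma \ref{lem:ideal}(2) to $F-F(x',0)$ and the pencil $\bigoplus_j(y_j\oplus-y_j)$, which vanishes on $D_L$. Adding the results gives $F=Q^*GQ$, with $G$ positive on $D_L$ and $Q$ of the stated degree. Lemma \ref{lem:linear} now gives (3).

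If $D_L=\emptyset$, write $F=W_{d+1}^*GW_{d+1}$ with $G$ constant and self-adjoint. By Lemma \ref{lem:linear}, $G=(G+\|G\|I)-\|G\|I$ is a norm limit of pencils in $M_0(L)$. \qed

\begin{remark}\label{rem:JKM}
Let $L$ be monic. The pencil $G$ in (3) is then a limit of pencils $V_n^*\bL V_n$, and the $V_n$ are uniformly bounded. Let $C^*(L)$ be the $C^*$-algebra generated by the coefficients of $L$. The completely positive maps $T\mapsto V_n^*(I\otimes T)V_n$ on $C^*(L)\oplus\CC$ have a pointwise weak cluster point. Its Stinespring representation turns (3) into \eqref{eq:pi}, with $\pi$ a representation of $C^*(L)$ and degrees at most $d$.
\end{remark}

\section{Characterization of saturated pencils}\label{sec:saturated}

We now prove the results of Subsection \ref{ss:saturated}. Theorem \ref{thm:every} reduces the existence of certificates to the case of pencils, and Theorem \ref{thm:degree} turns certificates for pencils into certificates with constant multipliers. What remains is a question about boundary representations.

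\subsection{Extreme pencils and boundary representations}

Let $L$ be monic and let $\cS$ be the operator system spanned by the coefficients of $L\oplus1$. A monic pencil $I+\sum B_jx_j$ is positive on $D_L$ if and only if $A_j\oplus0\mapsto B_j$ defines a unital completely positive (ucp) map on $\cS$. This is the complex form of \cite[Theorem 2.5]{Zal}; it also follows from Lemmas \ref{lem:linear} and \ref{lem:oneterm}(2). Maximal pencils thus correspond to maximal ucp maps. We need the following results of Arveson \cite[Proposition 2.4, Theorems 2.5 and 6.1]{Arv08}, the second of which refines \cite{DM}.

\begin{theorem}\label{thm:arveson}
Let $\cS$ be a separable operator system.
\begin{enumerate}
\item A ucp map on $\cS$ is maximal if and only if it has a unique completely positive extension to $C^*(\cS)$ and this extension is a representation.
\item Every ucp map acting on a separable space dilates to a maximal one acting on a separable space.
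\item If a representation of $C^*(\cS)$ on a separable space is maximal on $\cS$ and is a direct integral of irreducible representations, then almost all of these are maximal on $\cS$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:extreme}
Let $L$ be monic.
\begin{enumerate}
\item If an extreme pencil $E\neq1$ on $\cK$ equals $V^*\bL V$, then some component $V_n\colon\cK\to\cH$ of $V$ is a nonzero multiple of an isometry with $LV_n=V_nE$. In particular, $E$ is a subpencil of $L$.
\item If $L$ satisfies (c), then every monic pencil positive on $D_L$ is a compression of a countable direct sum of extreme pencils. In particular, it has the form $V^*\bL V$.
\item If $A_1,\dots,A_g$ are compact, then $L$ satisfies (c).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both pencils are monic, so $V$ is an isometry. By maximality, $\bL V=VE$. Each component $V_n$ of $V$ therefore intertwines $E$ with $L$ or with $1$. As $E$ is irreducible, $V_n^*V_n$ is a scalar. Some component is nonzero, and it does not map into $\CC$ because $E\ne1$.

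(2) Inequivalent irreducible subpencils act on orthogonal subspaces of $\cH$. So there are only countably many equivalence classes of extreme pencils. By Theorem \ref{thm:arveson}, the given pencil dilates to $\sigma(L\oplus1)$, where $\sigma$ is a representation on a separable space that is maximal on $\cS$. Write $\sigma$ as a direct integral of irreducible representations. Almost all of them belong to our countably many classes. Each class occupies a measurable set, and a direct integral of mutually equivalent representations is a multiple of one of them; see \cite[Chapter 8]{Dix} for these standard facts. Hence $\sigma(L\oplus1)$ is a direct sum of extreme pencils, and by (c) it is a subpencil of $\bL$.

(3) By Theorem \ref{thm:arveson}(1), an extreme pencil comes from an irreducible representation of $C^*(\cS)$. This algebra is the sum of $\CC I$ and a $C^*$-algebra of compact operators. So the representation either annihilates all $A_j\oplus0$ or is equivalent to a subrepresentation of the identity.
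\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $1\in\cI(L)$, then $L$ is saturated by Theorem \ref{thm:degree}(1). Assume from now on that $1\notin\cI(L)$.

Let $L$ be saturated. Since $-1\notin M(L)$, we have $D_L\neq\emptyset$. The polynomials $\pm y_j$ and $L^\flat$ are positive on $D_L$, so they lie in $M(L)$. This gives (b), and also (a), since $\pm y_j\in M_0(L)$ by Theorem \ref{thm:degree}(2). An extreme pencil $E\ne1$ lies in $M(L)$ as well. Setting $y=0$ and using $L'=A_0^{1/2}L^\flat A_0^{1/2}$, we get $E\in M(L^\flat)$. By Theorem \ref{thm:degree}(3) and Lemma \ref{lem:oneterm}(2), $E=V^*\bL^\flat V$ with $V$ constant. Now (c) follows from Lemma \ref{lem:extreme}(1).

Conversely, assume (a), (c) and $L^\flat\in M_k(L)$, and let $F$ be positive on $D_L$. By \eqref{eq:gram} and Lemma \ref{lem:extreme}(2), both applied to $L^\flat$,
\begin{equation}\label{eq:final}
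F(x',0)=Q^*\bL^\flat Q,\qquad\deg Q\le\lfloor\delta/2\rfloor .
\end{equation}
So $F(x',0)\in M_{k+\lfloor\delta/2\rfloor}(L)$ by \eqref{eq:trans}. By Lemma \ref{lem:ideal}(2), $F-F(x',0)\in M_{\delta-1}(L)$. \qed

\subsection{Proof of Theorem \ref{thm:linear}}

Suppose that all pencils positive on $D_L$ lie in $M_0(L)$. Then (a) holds, and an extreme pencil $E\ne1$ equals $\sum_iV_i^*\bL'V_i$ with constant $V_i$. The operators $(I\otimes(A_0^{1/2}\oplus1))V_i$ form an isometric column $\tilde V$ with $E=\tilde V^*\bL^\flat\tilde V$. By Lemma \ref{lem:extreme}(1), a multiple of one of its components is an isometry $A_0^{1/2}V$ intertwining $E$ with $L^\flat$. Thus $E=V^*L'V$.

Conversely, the condition on extreme pencils implies (c) by Lemma \ref{lem:extreme}(1). By Lemma \ref{lem:extreme}(2), $L^\flat=\sum_iV_i^*E_iV_i$ with extreme pencils $E_i$. Hence $L^\flat\in M_0(L')\subseteq M_0(L)$, where the inclusion uses (a). Now apply Theorem \ref{thm:main} with $k=0$. \qed

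\subsection{Proof of Corollary \ref{cor:cases}}

(1) For monic $L$ there are no variables $y$ and $L^\flat=L$. So (a) and (b) hold trivially, and the certificate is \eqref{eq:final}.

(2) The case $1\in\cI(L)$ was treated in the proof of Theorem \ref{thm:degree}(1), so let $1\notin\cI(L)$. If $\cI(L)\ne\Span_\CC\cZ(L)$, then the real or imaginary part $a$ of some element of $\cI(L)$ is not in $\cZ(L)$. Both $a$ and $-a$ vanish on $D_L$. By Theorem \ref{thm:degree}(2), one of them is not in $M(L)$.

Suppose that $\cI(L)=\Span_\CC\cZ(L)$, and choose coordinates with $\cZ(L)=\Span_\RR\{y_j\}$. By Lemma \ref{lem:ideal}(3), $\cZ(L')=0$ and $\cI(L')=0$. So $\cN(L')$ is the common kernel of the coefficients of $L'$, and $L'=L_1\oplus0$ with $\cN(L_1)=0$.

We claim that $L_1$ is positive definite at some real point. Otherwise the real span of the coefficients of $L_1\oplus1$ contains no positive definite matrix. It is then orthogonal to a nonzero positive semidefinite matrix $\sum_i(v_i\oplus c_i)(v_i\oplus c_i)^*$. This means that $\sum_i(v_i^*L_1v_i+|c_i|^2)=0$. Since $\cZ(L_1)=0$ and $\cN(L_1)=0$, all $v_i$ and $c_i$ vanish, a contradiction.

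Thus $\{y=0\}$ is the affine hull of $D_L(1)$, and (a) holds. Translate so that $0$ is a relative interior point. As $A_0$ has closed range, $L^\flat=V^*L'V$ for some $V$. By Lemma \ref{lem:ideal}(2), $L^\flat$ has a one-term certificate of degree $0$, which gives (b). Lemma \ref{lem:extreme}(3) gives (c). The certificate produced in the proof of Theorem \ref{thm:main} has one term and degree at most $\delta-1$.

(3) We may assume $1\notin\cI(L)$. A limit of $n\times n$ pencils in $M_0(L)$ is positive on $D_L$. If it lies in $M(L)$, then it lies in $M_0(L)$ by Theorem \ref{thm:degree}(2). Conversely, suppose that the cones are closed, and write a matrix-valued $F$ as in Theorem \ref{thm:every}(3). Compress $G$ to the span of the ranges of the coefficients of $Q$. The resulting matrix pencil is still a limit of pencils in $M_0(L)$, so it lies in $M_0(L)$. Hence $F\in M(L)$. \qed

\begin{remark}
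For a feasible matrix pencil, saturation is equivalent to closedness of $\cC(L)$. Indeed, closedness is necessary by (3), and by Lemma \ref{lem:linear} it implies $\cI(L)=\Span_\CC\cZ(L)$. Closedness of $\cC(L)$ means that the semidefinite system $L(x)\succeq0$ is well behaved in the sense of Pataki \cite{Pat}, who characterized such systems by excluded matrices. His theorem concerns scalar linear $F$ and constant multipliers. Corollary \ref{cor:cases}(2) shows that the same condition governs operator polynomials and multipliers of all degrees.
\end{remark}

\begin{remark}\label{rem:pi}
The proofs of Theorems \ref{thm:every} and \ref{thm:degree} and of Corollary \ref{cor:cases}(3) do not need $\cH$ to be separable, since the coefficients of a multiplier always have separable range. They therefore apply to $\pi_u(L)$, where $\pi_u$ is the universal representation of $B(\cH)$. Every finite-dimensional compression of a pencil $\pi(L)$, with $\pi$ unital, is a compression of a multiple of $\pi_u(L)$. So Corollary \ref{cor:cases}(3) for $\pi_u(L)$ characterizes the pencils, monic or not, for which every positive matrix polynomial has a certificate \eqref{eq:pi} with $\pi$ allowed.
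\end{remark}

\section{Examples}\label{sec:examples}

The examples below show that the conditions and the bounds in our theorems cannot be weakened.

\subsection{Infeasibility without a certificate}

\begin{example}\label{ex:farkas}
Let
$$L=\begin{bmatrix}x_1&x_2\\x_2&0\end{bmatrix}\oplus(x_2-1).$$
The first block forces $x_2=0$, so $D_L=\emptyset$. For $v=(\alpha,\beta,\gamma)$,
$$v^*Lv=|\alpha|^2x_1+2\operatorname{Re}(\bar\alpha\beta)x_2+|\gamma|^2(x_2-1).$$
Inspecting in turn the coefficients of $x_1$, $x_2$ and $1$ gives $\cZ(L)=0$ and $\cN(L)=\CC(0,1,0)$. So $\cI(L)=\CC x_2$, and $-1\notin M(L)$ by Theorem \ref{thm:degree}(1). In contrast, the infeasible pencil $\left[\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right]$ has $1\in\cI(L)$, in agreement with the certificate found in \cite[Example 1.5]{HKM12}.
\end{example}

\subsection{Independence of the conditions}

\begin{example}\label{ex:independent}
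The pencil $\left[\begin{smallmatrix}1&y\\y&0\end{smallmatrix}\right]$ of \cite[Example 2.12]{Zal} has $\cZ(L)=0$ and $L^\flat=1$. It violates only (a).

Next let $T=\diag(\frac1n)$ on $\ell^2$, let $v$ be a unit vector outside $\Ran T$, and put
$$L_1=T(I+vv^*x)T,\qquad L_2=I+\diag\big(\tfrac n{n+1}\big)x .$$
The second pencil appears in \cite[\S3.2]{Zal} for a different purpose. In both cases $D_{L_i}=\{X\colon X\succeq-I\}$, and $L_i(-1)$ is positive and injective. In a certificate for $1+x$, all multipliers would therefore vanish at $-1$. Then $1+x$ would have a double zero there. So neither pencil is saturated. By Lemma \ref{lem:extreme}(3), $L_1$ violates only (b). The monic pencil $L_2$ violates only (c).
\end{example}

\begin{remark}
In the arXiv version of \cite{Zal}, Theorems 1.1, 1.5 and 1.6 ask for $\pi$ to be defined on all of $B(\cH)$ and to act on a separable space. Such a representation is normal \cite[Theorem V.5.1]{Tak}, so \eqref{eq:pi} would put $F$ in $M(L)$. The pencil $L_2$ shows that this wording needs a small correction. One should either allow a nonseparable space or define $\pi$ only on $C^*(L)$, as in Remark \ref{rem:JKM}. The formulation in \cite{JKM} is not affected.
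\end{remark}

\subsection{Optimality of the degree bounds}

\begin{example}\label{ex:sharp}
Let $L$ be any pencil with $0<\dim D_L(1)<g$, in the coordinates of \S\ref{sss:flat}. Let $x_1$ be one of the variables $x'$. The polynomial
$$F=y_1x_1^{\delta-1}+x_1^{\delta-1}y_1$$
vanishes on $D_L$. We claim that it has no certificate of degree less than $\delta-1$.

Let $F=Q^*\ell Q$ with $\ell=I_m\otimes(L\oplus1)$, and put $Q_0=Q(x',0)$ and $\ell_0=\ell(x',0)$. Then $Q_0^*\ell_0Q_0=0$, and $\ell_0$ is positive on all small tuples. So $\ell_0Q_0=0$ by Lemma \ref{lem:extract}. Comparing the terms of degree one in $y$ gives $F=Q_0^*(\ell-\ell_0)Q_0$. Hence $x_1^{\delta-1}$ occurs in $Q_0$.

This applies, for instance, to the saturated pencil $y_1\oplus-y_1$ in the variables $x_1,y_1$. So the bound $\delta-1$ in Theorems \ref{thm:degree} and \ref{thm:main} is attained, and the half-degree bound of the monic theory fails.
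\end{example}

\begin{example}\label{ex:operator}
We construct a saturated pencil $L$ and a pencil in $M_1(L)\setminus M_0(L)$. Thus Theorem \ref{thm:degree}(2) fails for operator polynomials, and the criteria in Theorems \ref{thm:main} and \ref{thm:linear} are different.

On $\ell^2$ let $B=\diag(\frac1n)$, $u=(\frac1n)_n$ and $v=Bu$. Put
$$\Lambda_0=Ix_1+uv^*x_2,\qquad\Lambda=B\Lambda_0=Bx_1+vv^*x_2,\qquad E_\pm=I\pm\Lambda .$$
The pencils $E_\pm$ are irreducible, because $B$ has simple eigenvalues and $v$ has no zero coordinate. They are inequivalent, because $B$ is positive. By Lemma \ref{lem:extreme}(3), $\ell=E_+\oplus E_-$ is saturated. By Lemma \ref{lem:extreme}(2), at least one of $E_\pm$ is extreme, and by the symmetry $x\mapsto-x$ both are.

The operator $T(h,k)=(Bk,h+Bk)$ has dense range, so $L=T^*\ell T$ satisfies $D_L=D_\ell$. The pencil $E_-$ is a compression of $L$, and
$$E_+=\Lambda E_+\Lambda+E_+E_-E_+=\begin{bmatrix}I\\\Lambda_0\end{bmatrix}^*L\begin{bmatrix}I\\\Lambda_0\end{bmatrix}.$$
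So $\ell\in M_1(L)$, and $L$ is saturated by \eqref{eq:trans}.

Suppose that $E_+\in M_0(L)$. As in the proof of Theorem \ref{thm:linear}, Lemma \ref{lem:extreme}(1) gives an isometry that intertwines $E_+$ with $\ell$ and has range in $\Ran T$. By Schur's lemma its range is $\ell^2\oplus0$. This is impossible, since $B$ is not surjective.
\end{example}

\begin{thebibliography}{HKM13}

\bibitem[Arv77]{Arv77} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem[Arv08]{Arv08} W. Arveson, \emph{The noncommutative Choquet boundary}, J. Amer. Math. Soc. 21 (2008), 1065--1084.

\bibitem[Bru78]{Bru} A. Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris S\'er. A-B 286 (1978), A679--A681.

\bibitem[Cas64]{Cas} J. W. S. Cassels, \emph{On the representation of rational functions as sums of squares}, Acta Arith. 9 (1964), 79--82.

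\bibitem[Dix77]{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem[DM05]{DM} M. A. Dritschel, S. McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory 53 (2005), 159--167.

\bibitem[EW97]{EW} E. G. Effros, S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. 144 (1997), 117--152.

\bibitem[Hel02]{Hel} J. W. Helton, \emph{``Positive'' noncommutative polynomials are sums of squares}, Ann. of Math. 156 (2002), 675--694.

\bibitem[HKM12]{HKM12} J. W. Helton, I. Klep, S. McCullough, \emph{The convex Positivstellensatz in a free algebra}, Adv. Math. 231 (2012), 516--534.

\bibitem[HKM13]{HKM13} J. W. Helton, I. Klep, S. McCullough, \emph{The matricial relaxation of a linear matrix inequality}, Math. Program. 138 (2013), 401--445.

\bibitem[HKN14]{HKN} J. W. Helton, I. Klep, C. S. Nelson, \emph{Noncommutative polynomials nonnegative on a variety intersect a convex set}, J. Funct. Anal. 266 (2014), 6684--6752.

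\bibitem[JKM26]{JKM} A. Jindal, I. Klep, S. McCullough, \emph{Operator-valued Positivstellens\"atze on matrix convex sets and free products of finite abelian groups}, arXiv:2604.27062.

\bibitem[JKV26]{JKV} A. Jindal, I. Klep, J. Vol\v ci\v c, \emph{Noncommutative rational Positivstellens\"atze with operator coefficients}, arXiv:2611.17493.

\bibitem[KS13]{KS} I. Klep, M. Schweighofer, \emph{An exact duality theory for semidefinite programming based on sums of squares}, Math. Oper. Res. 38 (2013), 569--590.

\bibitem[Lew69]{Lew} J. Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. 145 (1969), 455--465.

\bibitem[McC01]{McC} S. McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. 326 (2001), 193--203.

\bibitem[Pat17]{Pat} G. Pataki, \emph{Bad semidefinite programs: they all look the same}, SIAM J. Optim. 27 (2017), 146--172.

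\bibitem[Tak79]{Tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem[Zal17]{Zal} A. Zalar, \emph{Operator Positivstellens\"atze for noncommutative polynomials positive on matrix convex sets}, J. Math. Anal. Appl. 445 (2017), 32--80. Numbering refers to arXiv:1602.00765.

\end{thebibliography}

\end{document}
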